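\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\EN}{\mathcal E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Exact transition thresholds]{Exact transition thresholds for reaction-diffusion in i.i.d. random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parabolic Anderson model, intermittency, law of large numbers, central limit theorem, principal eigenvalue}

\begin{document}

\begin{abstract}
Let $m(x,t)$ be the mean progeny of a random walk on $\Z^d$ which branches and dies at i.i.d. random rates. Ben Arous, Molchanov and Ram\'\i rez studied the average of $m(\cdot,t)$ over a box of side $L(t)$. Under an intermittency assumption, they gave sufficient conditions for a law of large numbers and a central limit theorem to hold, and sufficient conditions for them to fail. We remove the assumption and close the gap between these conditions. For every non-constant potential with finite exponential moments, hard obstacles included, we give necessary and sufficient conditions on $L(t)$ for each of the four behaviors. They involve only the annealed first moment, and they also determine every deterministic limit inside the critical window of the law of large numbers. Outside a set of times of finite logarithmic measure, the transition occurs at logarithmic volume $F+O(F^{1/2}\log^3F)$ for an explicit function $F$, and the exponent $1/2$ is optimal. The proof determines the volume of the intermittent islands up to a constant factor, with no regularity assumption on the potential.
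\end{abstract}

\maketitle

\section{Introduction}

A population moving in a random medium can be observed in one fixed environment, or after averaging over environments. When rare, favorable regions of the medium dominate the average, these quenched and annealed descriptions disagree. One can pass from the first to the second by keeping the environment fixed and spreading the initial population over a box which grows with time. The problem is to decide how large the box must be.

Without diffusion this is a question about sums of i.i.d. random exponentials, studied in \cite{bkl,bbm}. Ben Arous, Molchanov and Ram\'\i rez treated random walks among hard obstacles in \cite{bmr1}, and general branching and annihilation rates in \cite{bmr2}. Stable laws below the Gaussian regime were then studied by G\"artner and Schnitzler \cite{gs} for a class of regular unbounded potentials, and in \cite{bmr3} for Weibull potentials; the latter paper also discusses the proof of the former. Kim, Kim and Yi \cite{kky} have recently treated white noise on the line. These later works all assume a specific or regular tail. To our knowledge, Theorem 1 of \cite{bmr2} has remained the most general result on the annealed and Gaussian regimes.

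Let us recall it. The walks jump at rate $2d\kappa$, and the effective potential $v(x)\in[-\infty,\infty)$ is the branching rate at $x$ minus the annihilation rate. The $v(x)$ are i.i.d. under a measure $\mu$, with expectation $\av{\cdot}$. Our only hypothesis is the following.

\medskip
\noindent{\bf Assumption (E).} {\it The variable $v(0)$ is not a.s. constant, and $H(t):=\log\av{e^{tv(0)}}$ is finite for all $t>0$.}
\medskip

\noindent Let $m(x,t)$ be the expected number of descendants at time $t$ of a particle started at $x$. The {\it growth function} and the {\it intermittency exponents} of \cite{bmr2} are
$$
H_1(t):=\log\av{m(0,t)},\qquad F_\theta(t):=\frac{H_1((1+\theta)t)-(1+\theta)H_1(t)}{\theta}.
$$
The theorem of \cite{bmr2} requires one more hypothesis.

\medskip
\noindent{\bf Assumption (MI).} {\it For all small $\theta\neq0$, $(F_{2\theta}(t)-F_\theta(t))/(\theta\log t)\to\infty$.}
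\medskip

\noindent Its conclusions, for the average of $m(\cdot,t)$ over $\Lambda_L=[-L,L]^d\cap\Z^d$ and a fixed $\epsilon>0$, are listed in the middle column of Table 1. In the standard examples, the range of $\log L$ left undecided for a given $\epsilon$ is a fixed fraction of the threshold itself. Moreover (MI) can fail, as we show in Subsection \ref{examples}.

In this paper we drop (MI) and decide every case. The starting point is that $\theta\mapsto\theta F_\theta(t)$ is the cumulant generating function of a random variable $U_t$. From $U_t$ and $U_{2t}$ we build two explicit {\it critical volumes} $V_1$ and $V_2$. The first is
$$
V_1=\Big(1+\frac{\kappa t}{U_t\vee 2d}\Big)^{d/2}e^{U_t}.
$$
Theorem \ref{main} gives the last column of Table 1, in which limits are in probability.

\begin{center}
\medskip
\begin{tabular}{|l|c|c|}
\hline
Behavior & Sufficient under (MI) & Necessary and sufficient\\
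\hline
Annealed & $d\log L\ge F_\epsilon(t)$ & $V_1/|\Lambda_L|\to0$\\
Non-annealed & $d\log L\le F_{-\epsilon}(t)$ & $V_1/|\Lambda_L|\to\infty$\\
Gaussian & $d\log L\ge F_\epsilon(2t)$ & $V_2/|\Lambda_L|\to0$\\
Non-Gaussian & $d\log L\le F_{-\epsilon}(2t)$ & $V_2/|\Lambda_L|\to\infty$\\
\hline
\end{tabular}

\smallskip
{\small{\bf Table 1}: The conditions of \cite{bmr2} and those of Theorem \ref{main}. In the second and fourth rows the normalized quantity tends to $0$.}
\medskip
\end{center}

As in \cite{bmr1,bmr2,gs}, we reduce the problem to a sum over independent blocks. The mass of a block is essentially $e^{t\lambda_1}\|\phi\|_1^2$, where $\lambda_1$ and $\phi$ are its principal eigenvalue and eigenfunction. In \cite{bmr2} the factor $\|\phi\|_1^2$ is bounded by a power of $t$, and (MI) absorbs this loss. An exact criterion requires that factor up to a constant, and Theorem \ref{island} provides it. The size of the islands was previously identified in the regular classes of \cite{gm2,bk,hkm}, through variational formulas. We use two finite-volume arguments which need no regularity. The upper bound comes from a spectral gap, obtained from nodal domains and the van den Berg--Kesten inequality \cite{vdbk}. The lower bound comes from dilating the potential by a factor two.

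Section 2 states the results, derives three corollaries and gives two examples. Section 3 proves Theorem \ref{island}. Section 4 contains the moment and correlation estimates and relates $U_t$ to a single block. Theorem \ref{main} is proved in Section 5.

\section{Notation and results}

\subsection{The first moments}
Let $X$ be the random walk with generator $\kappa\Delta$, where $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. We use the particle system only through the Feynman--Kac formula \cite{gm,bmr2},
$$
m(x,t)=E_x\Big[\exp\int_0^tv(X_s)\,ds\Big],\qquad e^{-\infty}=0.
$$
Put $m^L:=|\Lambda_L|^{-1}\sum_{x\in\Lambda_L}m(x,t)$. The two quantities of interest are
$$
\xi_1:=\frac{m^L}{\av{m(0,t)}},\qquad \xi_2:=\frac{m^L-\av{m(0,t)}}{\sqrt{\Var m^L}}.
$$
The normalization of $\xi_2$ is the one used in the proofs of \cite{bmr2}.

For a finite $A\subset\Z^d$, let $\HH_A$ be the restriction of $\kappa\Delta+v$ to functions vanishing outside $\{x\in A:v(x)>-\infty\}$. Its eigenvalues are $\lambda_1(A)\ge\lambda_2(A)\ge\cdots$, and missing ones are set to $-\infty$. The eigenfunctions $\phi_i^A$ are orthonormal, with $\phi_1^A\ge0$. The sum
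\begin{equation}\label{spectral}
Z_A(t):=\sum_ie^{t\lambda_i(A)}(\phi_i^A,1)^2
\end{equation}
is the part of $\sum_{x\in A}m(x,t)$ due to paths which stay in $A$.

Constants $c,C>0$ depend only on $d,\kappa,\mu$ and may change from line to line. We write $a\asymp b$ for $ca\le b\le Ca$. Estimates are meant for large $t$, and
$$
\tau:=t^{d/(d+2)}.
$$

\subsection{The exact transition}
The next proposition is proved in Section 4.

\begin{proposition}\label{exist}
Assume {\rm(E)}. For each $t>0$ there is a real random variable $U_t$, unique in law, such that
$$
\log\EE e^{\theta U_t}=\theta F_\theta(t)\qquad(\theta>-1,\ \theta\ne0).
$$
If $\kappa>0$, then $\PP[U_t\ge c\tau]\to1$ and $\EE U_t\ge c\tau$.
\end{proposition}

In particular $H_1$ is smooth and convex, and $F_\theta$ is non-decreasing in $\theta$. The function
$$
F_0(t):=\EE U_t=tH_1'(t)-H_1(t)
$$
is non-decreasing in $t$. Define
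$$
\omega(u)=\omega_t(u):=\Big(1+\frac{\kappa t}{u\vee2d}\Big)^{d/2}.
$$
For $p=1,2$ let $\bar\omega_p:=\EE[\omega(U_{pt})^{p-1}]$, and let $U^{(p)}$ have the law
$$
\bar\omega_p^{-1}\,\omega(u)^{p-1}\,\PP[U_{pt}\in du].
$$
The {\it critical volumes} are
$$
V_p=V_p(t):=\Theta_p(U^{(p)}),\qquad \Theta_p(u):=\omega(u)^pe^u/\bar\omega_p .
$$
Their laws are determined by $d$, $\kappa$ and the function $H_1$. Note that $\omega$ is non-increasing, that $1\le\omega\le Ct^{d/2}$, and that $\log\Theta_p$ has slope between $1/2$ and $1$.

\begin{theorem}\label{main}
Let $d\ge1$, $\kappa\ge0$, and assume {\rm(E)}. Let $t\to\infty$ along any sequence, and let $L=L(t)\ge0$ be arbitrary.
\begin{itemize}
\item[(i)] {\bf Law of large numbers.} Let $q\in[0,1]$. Then $\xi_1\to q$ in $\mu$-probability if and only if
$$
\PP\big[V_1\le y|\Lambda_L|\big]\to q\qquad\text{for every }y\in(0,\infty).
$$
In particular, $\xi_1\to1$ if and only if $V_1/|\Lambda_L|\to0$, and $\xi_1\to0$ if and only if $V_1/|\Lambda_L|\to\infty$, all in probability.

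\item[(ii)] {\bf Central limit theorem.} The variable $\xi_2$ converges in law to $\mathcal N(0,1)$ if and only if $V_2/|\Lambda_L|\to0$ in probability. It tends to $0$ in probability if and only if $V_2/|\Lambda_L|\to\infty$ in probability. All its subsequential limit laws are Gaussian, possibly degenerate, if and only if
$$
\PP\big[y^{-1}\le V_2/|\Lambda_L|\le y\big]\to0\qquad\text{for every }y>1.
$$
\end{itemize}
\end{theorem}

When the limit in (ii) is Gaussian with variance strictly between $0$ and $1$, the proof determines this variance from $H_1$ only up to a constant factor. We do not study other normalizations, such as those leading to stable laws.

For the rest of this section we assume (E) and $\kappa>0$. We first return to the exponents $F_\theta$.

\begin{corollary}\label{chernoff}
Let $p\in\{1,2\}$ and let $\theta=\theta(t)\in(0,1/2]$.
\begin{itemize}
\item[(i)] If $\log|\Lambda_L|\ge F_\theta(pt)+2d\theta^{-1}\log t$, then $\xi_1\to1$ in the case $p=1$, and $\xi_2\to\mathcal N(0,1)$ in the case $p=2$.
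\item[(ii)] If $\log|\Lambda_L|\le F_{-\theta}(pt)-2d\theta^{-1}\log t$, then $\xi_p\to0$.
\end{itemize}
\end{corollary}

\begin{proof}
By Markov's inequality,
\begin{equation}\label{markov}
\PP[U_T>F_\theta(T)+y]\le e^{-\theta y},\qquad \PP[U_T<F_{-\theta}(T)-y]\le e^{-\theta y}.
\end{equation}
The law of $U^{(p)}$ has density at most $Ct^{d/2}$ with respect to that of $U_{pt}$, and $|\log V_p-U^{(p)}|\le d\log t+C$. Hence, for fixed $y>0$, the probability $\PP[V_p>y|\Lambda_L|]$ in case (i) and the probability $\PP[V_p<y|\Lambda_L|]$ in case (ii) are $O(t^{d/2}t^{-2d}t^{d/2})$. Now apply Theorem \ref{main}.
\end{proof}

Under (MI), for fixed $\epsilon$ and small fixed $\theta\le\epsilon/2$, both $F_\epsilon-F_\theta$ and $F_{-\theta}-F_{-\epsilon}$ are much larger than $\log t$. So Corollary \ref{chernoff} contains Theorem 1 of \cite{bmr2} for $\kappa>0$. Letting $\theta$ tend to $0$ locates the transition much more precisely. The use of an exceptional set of times below is borrowed from Wiman--Valiron theory \cite{hayman}.

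\begin{corollary}\label{window}
Put $\delta(t):=F_0(t)^{1/2}\log^3F_0(t)$. There is a set $\mathcal T\subset[1,\infty)$ with $\int_{\mathcal T}dt/t<\infty$ such that the following holds as $t\to\infty$ with $pt\notin\mathcal T$. The conclusion of Corollary \ref{chernoff}(i) holds if $\log|\Lambda_L|\ge F_0(pt)+\delta(pt)$. That of Corollary \ref{chernoff}(ii) holds if $\log|\Lambda_L|\le F_0(pt)-\delta(pt)$.
\end{corollary}

\begin{proof}
The function $h(r)=1/\log F_0(e^r)$ is smooth, monotone and bounded on some $[r_0,\infty)$, so $h'$ is integrable. By the Hardy--Littlewood maximal inequality, for $r$ outside a set of finite measure we have $|h(r')-h(r)|\le|r'-r|$ for all $r'\ge r_0$. Take such an $r$, and put $T=e^r$, $F=F_0(T)$ and $\theta=F^{-1/2}$. Then
$$
F_0((1\pm\theta)T)=F+O(F^{1/2}\log^2F).
$$
Since $(H_1(s)/s)'=F_0(s)/s^2$, the number $F_{\pm\theta}(T)$ is a weighted average of $F_0$ between $T$ and $(1\pm\theta)T$. It therefore obeys the same estimate. Finally $\log F\ge c\log T$ by Proposition \ref{exist}, so Corollary \ref{chernoff} applies.
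\end{proof}

\begin{corollary}\label{double}
For given boxes, the law of large numbers at time $2t$ implies the central limit theorem at time $t$. The converse holds if $F_\epsilon=O(F_{-\epsilon})$, with $F_{-\epsilon}$ eventually positive, for some $\epsilon\in(0,1)$.
\end{corollary}

\begin{proof}
We have $\omega_{2t}\asymp\omega_t$. If $V_1(2t)/|\Lambda_L|\to0$, there is $u_t$ with $\PP[U_{2t}>u_t]\to0$ and $\omega(u_t)e^{u_t}=o(|\Lambda_L|)$. Since $\omega$ is non-increasing, $\bar\omega_2\ge\omega(u_t)/2$. Hence $\PP[U^{(2)}>u_t]\to0$ and $\Theta_2(u_t)=o(|\Lambda_L|)$, which gives the first claim.

For the converse, $F_{-\epsilon}\ge cF_\epsilon\ge c\tau$. By (\ref{markov}), $U_{2t}$ lies in $[\frac12F_{-\epsilon}(2t),2F_\epsilon(2t)]$ with probability at least $1-e^{-c\tau}$. On this interval $\omega\asymp\bar\omega_2$. So there the laws of $U^{(2)}$ and $U_{2t}$ are comparable, and $\Theta_2(u)\asymp\omega(u)e^u$.
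\end{proof}

\subsection{Two examples}\label{examples}

\subsubsection{Gaussian potentials}
Let $v(0)$ be centered Gaussian with variance $\beta$, and write $H_1(t)=\beta t^2/2-2d\kappa t+D$. Theorem 1.2 of \cite{gm2} states in this case that $D=o(t)$, for all $\kappa,\beta>0$. Expanding in the number of jumps gives
$$
e^D=\sum_{k\ge0}(\kappa t)^k\sum_\gamma\int\exp\Big\{-\frac{\beta t^2}2\Big(1-\sum_x\sigma_x^2\Big)\Big\}.
$$
Here $\gamma$ runs over $k$-step paths from $0$, the integral is over the unit simplex of holding times, and $\sigma_x$ is the fraction of time spent at $x$. Thus $D$ is convex in $\log\kappa$ and in $\beta$, so both partial derivatives are $o(t)$. As $D$ depends only on $(\kappa t,\beta t^2)$, we get $\partial_tD=o(1)$. For $\beta=1$ it follows that $F_0(t)=t^2/2+o(t)$ and
$$
\log\EE e^{s(U_t-t^2/2)/t}=H_1(t+s)-(1+s/t)H_1(t)-st/2\to s^2/2 .
$$
Let $\Phi$ be the standard normal distribution function. Theorem \ref{main}(i) gives
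$$
\log|\Lambda_L|=t^2/2+zt+o(t)\quad\Longrightarrow\quad\xi_1\to\Phi(z).
$$
So the exponent $1/2$ in Corollary \ref{window} cannot be lowered. For the critical points when $\kappa=0$, see \cite{bkl,bbm}.

\subsubsection{A lacunary potential}
Let $a_k=4^k$ for $k\ge0$, and let $\mu[v(0)=a_k]$ be proportional to $e^{-a_k^2}$. We claim that
\begin{equation}\label{lac}
H_1(t)=t(a_k-2d\kappa)-a_k^2+O(\log t),\qquad 2a_k\le t\le4a_k .
\end{equation}
The lower bound comes from the path which does not move. For the upper bound, (\ref{mean}) below gives $e^{H_1(t)}\le2\av{e^{t\lambda_1(B)}}$ for a cube $B$ of polynomial size. We have $\lambda_1(B)\le\max_Bv$. Hence the configurations in which this maximum differs from $a_k$, or equals $a_k$ and is attained twice, contribute at most $e^{ta_k-a_k^2-ct^2}$. In the remaining case the maximum is attained at a single site $x$. Bounding $2\kappa\phi(x)\phi(y)$ by $2\kappa^2a_k^{-1}\phi(x)^2+\frac12a_k\phi(y)^2$ in the quadratic form gives $\lambda_1(B)\le a_k-2d\kappa+C/a_k$. This proves (\ref{lac}), and so (MI) fails along $t=3a_k$.

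The example also shows that the set $\mathcal T$ is needed. All eigenvalues lie in $\bigcup_j[a_j-4d\kappa,a_j]$. By the construction in Subsection \ref{first}, so does $(U_t+H_1(t))/t$, whose mean is $H_1'(t)$. By (\ref{lac}) and convexity, there is $t_k\in(3a_k,12a_k)$ with $H_1'(t_k)=2a_k$, and $F_0(t_k)=O(a_k^2)$. At these times $|U_t-F_0(t)|\ge ca_k^2\gg\delta(t)$ almost surely. By Theorem \ref{main}(i), the two conclusions of Corollary \ref{window} for $p=1$ cannot both hold along $(t_k)$.

\subsection{The volume of an island}
From now on $B$ is a cube of side
$$
n:=\lceil t^{4d+8}\rceil ,
$$
and $T\in\{t,2t\}$. We abbreviate
$$
\lambda_i:=\lambda_i(B),\qquad \phi:=\phi_1^B,\qquad Y_i:=T\lambda_i-H_1(T),\qquad W:=\|\phi\|_1^2\ge1 .
$$

\begin{theorem}\label{island}
Assume {\rm(E)} and $\kappa>0$. There is an event $\GG$ with $\av{e^{Y_1};\GG^c}\le e^{-c\tau}$ on which
$$
Y_1\ge c\tau,\qquad Y_2\le\tfrac34Y_1,\qquad W\asymp\omega(Y_1).
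$$
\end{theorem}

By (\ref{mean}) we have $\av{e^{Y_1}}\ge1/2$. Thus $\GG$ has overwhelming probability once $\mu$ is biased by $e^{T\lambda_1}$.

\section{The size of the islands}

We assume $\kappa>0$ until Subsection \ref{zero}. Let $\EN(\psi):=\sum(\psi(x)-\psi(y))^2$, the sum being over the edges $\{x,y\}$ of $\Z^d$. Then $(\psi,\HH_B\psi)=\sum v\psi^2-\kappa\EN(\psi)$. The eigenvalue equation gives, for every real function $f$,
\begin{equation}\label{ims}
(f\phi,(\lambda_1-\HH_B)f\phi)=\kappa\sum_{\{x,y\}}\phi(x)\phi(y)(f(x)-f(y))^2 .
\end{equation}
Since $e^{T\lambda_1}\le Z_B(T)$ and $\av{Z_B(T)}\le|B|e^{H_1(T)}$, we have
\begin{equation}\label{tail}
\av{e^{Y_1}}\le|B|,\qquad\mu[Y_1\ge u]\le|B|e^{-u}.
\end{equation}
By (E) we can fix real numbers $b_0<b_1$ with $\pi_0:=\mu[v(0)\le b_0]>0$ and $\mu[v(0)\ge b_1]>0$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{second}
For every real $a$, $\mu[\lambda_2\ge a]\le\mu[\lambda_1\ge a]^2$.
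\end{lemma}

\begin{proof}
Suppose that $\lambda_2\ge a$. If $\phi_2^B$ changes sign, its positive and negative parts have Rayleigh quotients at least $\lambda_2$, because the off-diagonal entries of $\HH_B$ are non-negative. Otherwise $\phi_1^B$ and $\phi_2^B$ have disjoint supports. In both cases there are disjoint $A_1,A_2\subset B$ with $\lambda_1(A_1)\ge a$ and $\lambda_1(A_2)\ge a$.

The claim is now an instance of the van den Berg--Kesten inequality \cite{vdbk}. We recall the argument, since the single-site law is arbitrary. Let $v'$ be an independent copy of $v$. For $D\subset B$, let $v^D$ equal $v'$ on $D$ and $v$ elsewhere. Let $\mathcal A_D$ be the event that there are $A_1,A_2\subset B$ with $A_1\cap A_2\subset D$, such that $\lambda_1(A_1)\ge a$ for $v$ and $\lambda_1(A_2)\ge a$ for $v^D$.

Take $x\notin D$ and condition on all variables except $v(x)$ and $v'(x)$. Then $\mathcal A_D=\{v(x)\in J_1\cup J_2\}$, where $J_i$ is the set of values admitting such a pair with $x\notin A_{3-i}$. As $\lambda_1$ is monotone in the potential, $J_1$ and $J_2$ are increasing sets, hence nested. Also $\mathcal A_{D\cup\{x\}}$ contains both $\{v(x)\in J_1\}$ and $\{v'(x)\in J_2\}$. So the probability of $\mathcal A_D$ increases with $D$. For $D=B$ it equals $\mu[\lambda_1\ge a]^2$.
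\end{proof}

The next lemma is a discrete form of the concentration estimate of Gromov and Milman \cite{grm}.

\begin{lemma}\label{gap}
If $R\ge1$ and $\lambda_1-\lambda_2\ge R^{-2}/8$, then for some $z\in B$
$$
\sum_x\phi(x)^2e^{c\|x-z\|_\infty/R}\le C .
$$
Consequently $W\le CR^d$.
\end{lemma}

\begin{proof}
Let $\pi=\phi^2$, and let $z_i$ be a median of the coordinate $x_i$ under $\pi$. Take $f(x)=\exp\{\epsilon(\pm(x_i-z_i))_+/R\}-1$ with $\epsilon\le1$. This function vanishes on a set of $\pi$-measure at least $1/2$, so $\Var_\pi f\ge\pi(f^2)/2$. The left side of (\ref{ims}) is therefore at least $\pi(f^2)/(16R^2)$. For neighbors $x,y$,
$$
(f(x)-f(y))^2\le C\epsilon^2R^{-2}(1+f(x))(1+f(y)).
$$
So the right side of (\ref{ims}) is at most $C\epsilon^2R^{-2}(1+\pi(f^2))$. For small $\epsilon$ we obtain $\pi(f^2)\le1$. Summing over $i$ and the two signs gives the first claim. The second follows from the Cauchy--Schwarz inequality.
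\end{proof}

\subsection{Dilation of the potential}
Define the {\it cost} of a value $a\in[-\infty,\infty)$ by $I(a):=-\log\mu[v(0)\ge a]$. The variable $I(v(0))$ is stochastically dominated by a standard exponential, so $\av{e^{I(v(0))/2}}\le2$. For a finite set $Q$ this yields
\begin{equation}\label{cost}
\mu\Big[\sum_{x\in Q}I(v(x))\ge y\Big]\le2^{|Q|}e^{-y/2}.
\end{equation}
The following deterministic inequality says that half of the kinetic energy can be removed by multiplying the cost by $2^d$.

\begin{lemma}\label{dilate}
Let $Q$ be a cube of side at most $n/2$ and let $a:Q\to[-\infty,\infty)$. Let $\psi$ be supported in $\{x\in Q:a(x)>-\infty\}$, with $\|\psi\|_2=1$. Then
$$
T\Big(\sum a\psi^2-\frac\kappa2\EN(\psi)\Big)\le H_1(T)+\log|B|+2^d\sum_{x\in Q}I(a(x)).
$$
\end{lemma}

\begin{proof}
Let $Q'=\{x:\lfloor x/2\rfloor\in Q\}$, with integer parts taken coordinatewise. By translation invariance we may assume that $Q'\subset B$. The function $\Psi(x)=2^{-d/2}\psi(\lfloor x/2\rfloor)$ has norm one. Each edge for $\psi$ corresponds to $2^{d-1}$ edges for $\Psi$, so $\EN(\Psi)=\EN(\psi)/2$.

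The event that $v(x)\ge a(\lfloor x/2\rfloor)$ for all $x\in Q'$ has probability $\exp\{-2^d\sum_QI(a)\}$. On this event, testing with $\Psi$ gives $\lambda_1\ge\sum a\psi^2-\frac\kappa2\EN(\psi)$. The first inequality in (\ref{tail}) completes the proof.
\end{proof}

A first consequence is that every potential is intermittent at least on the scale $\tau$.

\begin{lemma}\label{inter}
We have $\mu[Y_1\ge-\tau]\le e^{-c\tau}$.
\end{lemma}

\begin{proof}
Let $\ell_0=\lceil\epsilon t^{1/(d+2)}\rceil$ and $\ell=K\ell_0$, where the integer $K$ and then $\epsilon$ will be fixed below. Call $x$ {\it low} if $v(x)\le b_0$. By a binomial estimate and (\ref{cost}), the following two properties hold with probability at least $1-e^{-c\tau}$:
\begin{itemize}
\item every cube of side $\ell_0$ meeting $B$ contains at least $\pi_0\ell_0^d/2$ low sites;
\item every cube $Q$ of side $2\ell+1$ meeting $B$ satisfies $\sum_QI(v)\le4|Q|$.
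\end{itemize}
Assume both, and assume $\lambda_1>-\infty$. In the rest of the proof, constants do not depend on $K$ or $\epsilon$.

Apply (\ref{ims}) to $\chi_z(x)=(1-\|x-z\|_\infty/\ell)_+$ and sum over $z\in\Z^d$. The right sides add up to at most $C\ell^{d-2}$, while $\sum_z\|\chi_z\phi\|_2^2\ge c\ell^d$. So for some $z$ the function $\psi=\chi_z\phi/\|\chi_z\phi\|_2$ satisfies
$$
\sum v\psi^2-\kappa\EN(\psi)\ge\lambda_1-C\ell^{-2}.
$$
It is supported in a cube $Q$ of side $2\ell+1$ which meets $B$.

Let $Q_0$ be a cube of side $\ell_0$ meeting $B$, and let $\bar\psi$ be the mean of $\psi$ on $Q_0$. The density of low sites gives
$$
|Q_0|\bar\psi^2\le C\sum_{Q_0}(\psi-\bar\psi)^2+C\sum_{x\in Q_0\ \mathrm{low}}\psi(x)^2 .
$$
Use the Poincar\'e inequality on $Q_0$ and sum over a tiling by such cubes. This gives
$$
1\le C\ell_0^2\EN(\psi)+C\sum_{x\ \mathrm{low}}\psi(x)^2 .
$$
With $a=v\vee b_1$ on $Q$, it follows that
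\begin{align*}
\sum a\psi^2-\frac\kappa2\EN(\psi)
&\ge\lambda_1-C\ell^{-2}+\frac\kappa2\EN(\psi)+(b_1-b_0)\sum_{x\ \mathrm{low}}\psi(x)^2\\
&\ge\lambda_1+(c-CK^{-2})\ell_0^{-2}.
\end{align*}
Fix $K$ so that $CK^{-2}\le c/2$. Since $I(a)\le I(v)+I(b_1)$, Lemma \ref{dilate} gives
$$
Y_1\le-c\epsilon^{-2}\tau+CK^d\epsilon^d\tau+\log|B| .
$$
For small $\epsilon$ this is less than $-\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{island}}
Let $c_1$ be half of the constant in Lemma \ref{inter}. Let $\GG$ be the event that
\begin{itemize}
\item[(a)] $Y_1\ge c_1\tau$;
\item[(b)] $Y_2\le\frac34Y_1$;
\item[(c)] $\sum_QI(v)\le2|Q|+4Y_1$ for every cube $Q$ of side at most $n$ which meets $B$.
\end{itemize}
Lemma \ref{inter} gives $\av{e^{Y_1};Y_1<c_1\tau}\le e^{-\tau}+e^{-c_1\tau}$. Let $k\ge\lfloor c_1\tau\rfloor$ be an integer. By Lemma \ref{second} and (\ref{tail}), the probability that $Y_1\in[k,k+1)$ and (b) fails is at most $|B|^2e^{-3k/2}$. By (\ref{cost}), the probability that $Y_1\in[k,k+1)$ and (c) fails is at most $Cn^{d+1}e^{-2k}$. Multiplying by $e^{k+1}$ and summing over $k$ gives $\av{e^{Y_1};\GG^c}\le e^{-c\tau}$.

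We now work on $\GG$ and put $R^2=1+t/Y_1$. By (a),
$$
R^d\asymp\omega(Y_1),\qquad R^d\le C\tau\le CY_1 .
$$
By (b), $\lambda_1-\lambda_2\ge Y_1/(8t)\ge R^{-2}/8$. Lemma \ref{gap} therefore gives $W\le CR^d$.

For the lower bound, Lemma \ref{gap} provides a cutoff $0\le\chi\le1$ with $\|\chi\phi\|_2^2\ge1/2$, with Lipschitz constant at most $C/R$, and supported in a cube $Q$ of side at most $CR$ centered at $z$. By (\ref{ims}), the function $\psi=\chi\phi/\|\chi\phi\|_2$ has Rayleigh quotient at least $\lambda_1-CR^{-2}$. Lemma \ref{dilate} with $a=v$, together with (c), yields
$$
Y_1-CTR^{-2}+\frac\kappa2T\EN(\psi)\le\log|B|+2^d(2|Q|+4Y_1)\le CY_1 .
$$
As $R^{-2}\le Y_1/t$, we get $\EN(\psi)\le CY_1/t$. Also $\EN(\psi)\le4d$, so $\EN(\psi)\le CR^{-2}$. Nash's inequality on $\Z^d$ states that
$$
\|\psi\|_2^{2+4/d}\le C\EN(\psi)\|\psi\|_1^{4/d}.
$$
Hence $\|\psi\|_1^2\ge cR^d$. Since $\psi\le\sqrt2\,\phi$, we conclude that $W\ge cR^d$. \qed

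\section{Moment and correlation estimates}

\subsection{Truncated first moments}\label{first}
For a path $\gamma$ on $[0,T]$ let $f_\gamma=\exp\int_0^Tv(\gamma_s)\,ds$. Jensen's inequality gives $\av{f_\gamma}\le e^{H(T)}$ and $\av{f_\gamma^2}\le e^{H(2T)}$. The path which does not move gives $H_1(T)\ge H(T)-2d\kappa T$. The number $N$ of jumps of the walk up to time $T\le2t$ is Poisson, so
\begin{equation}\label{jumps}
E_0[1+N;\,N\ge t^2]\le e^{-t^2}.
\end{equation}
Hence paths with at least $t^2$ jumps contribute at most $e^{H_1(T)-t^2/2}$ to $\av{m(0,T)}$. The other paths stay in $B$ if they start at distance more than $t^2$ from its complement. Therefore
\begin{equation}\label{mean}
(1-Ct^2/n)|B|e^{H_1(T)}\le\av{Z_B(T)}\le|B|e^{H_1(T)} .
\end{equation}

Next fix any $T>0$, and let the side of a cube $A$ tend to infinity. By monotone convergence, $\av{Z_A(T)}/|A|\to e^{H_1(T)}$. Since $Z_A(T)=\|e^{T\HH_A/2}1\|_2^2$, the same limit also equals $\av{m(0,T/2)^2}$. Thus
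\begin{equation}\label{square}
\av{m(0,T/2)^2}=e^{H_1(T)} .
\end{equation}
Consider the measure
$$
\rho_A:=\frac1{|A|}\Big\langle\sum_i(\phi_i^A,1)^2e^{u_i}\delta_{u_i}\Big\rangle,\qquad u_i=T\lambda_i(A)-H_1(T).
$$
For $\theta>-1$,
$$
\int e^{\theta u}\rho_A(du)=|A|^{-1}\av{Z_A((1+\theta)T)}e^{-(1+\theta)H_1(T)}\to e^{\theta F_\theta(T)},
$$
where the limit is $1$ for $\theta=0$. By the continuity theorem for moment generating functions, $\rho_A$ converges weakly to a probability measure. This is the law of $U_T$, and the first part of Proposition \ref{exist} follows, also for $\kappa=0$. Parseval's identity gives $\int e^{-u}\rho_A(du)\le1$, so $\EE e^{-U_T}\le1$.

\subsection{Correlation and variance estimates}
Let $S=\sum_{x\in\Lambda_L}m(x,t)$ and $Z=Z_B(t)$. Suppose that $L>n^2$. Then $\Lambda_L$ contains $M$ disjoint translates of $B$, with $M|B|\sim|\Lambda_L|$. Let $S'$ be the sum of the corresponding $M$ independent copies of $Z$.

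\begin{lemma}\label{blocks}
We have $S'\le S$, $\av{S-S'}=o(\av S)$ and $\Var(S-S')=o(\Var S)$. Moreover $\Var S\sim M\Var Z$.
\end{lemma}

\begin{proof}
The first two claims follow from the Feynman--Kac formula and (\ref{mean}). For the others we use, as in \cite{bmr2}, that $\Cov(f_\gamma,f_{\gamma'})\ge0$ for all paths; this follows from Harris' inequality. The covariance vanishes if the paths do not meet. Put
$$
\sigma^2=\sum_y\Cov(m(0,t),m(y,t))=\sum_yE_0\otimes E_y\big[\Cov(f_X,f_{X'})\big].
$$
Then $\Var S\le|\Lambda_L|\sigma^2$. The pair of paths which stay at $0$ gives $\sigma^2\ge e^{-4d\kappa t}\Var e^{tv(0)}$. Comparing two independent copies of $v(0)$, and using $e^{H(2t)}\ge ce^{2tb_1}$, we find
$$
\Var e^{tv(0)}\ge\frac{\pi_0}2\av{(e^{tv(0)}-e^{tb_0})_+^2}\ge ce^{H(2t)} .
$$

If two paths have $N$ and $N'$ jumps, at most $(1+N)(1+N')$ translates of the second meet the first. By (\ref{jumps}), pairs with $N\vee N'\ge t^2$ thus contribute at most $Cte^{H(2t)-t^2}=o(\sigma^2)$ to $\sigma^2$. The other contributing pairs stay within distance $3t^2$ of the origin. Hence $\Var Z\ge(1-o(1))|B|\sigma^2$, and so
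$$
\Var S'\ge(1-o(1))|\Lambda_L|\sigma^2\ge(1-o(1))\Var S .
$$
Both $S'$ and $S-S'$ are integrals of $f_\gamma$ against positive measures, so their covariance is non-negative. Therefore $\Var(S-S')\le\Var S-\Var S'$, which completes the proof.
\end{proof}

\subsection{Comparison of $U_T$ with one block}
Define a measure on $\R$ by
$$
\rho(du):=|B|^{-1}\av{We^{Y_1};\ \GG,\ Y_1\in du}.
$$
For an interval $J$, let $J^+$ be its closed $1$-neighborhood.

\begin{proposition}\label{compare}
For $p=1,2$ and every interval $J$,
$$
\int_J\omega^{p-1}d\rho\le C^{p-1}\,\EE\big[\omega(U_T)^{p-1};U_T\in J^+\big]+C/t .
$$
The same inequality holds with $\rho$ and the law of $U_T$ interchanged.
\end{proposition}

\begin{proof}
Fix a smooth non-decreasing function $G$, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$. We will show that
\begin{equation}\label{step}
\sup_{x\in\R}\Big|\int G(u-x)\rho(du)-\EE G(U_T-x)\Big|\le Ct^{-d-1}.
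\end{equation}
This suffices. Indeed, let $f$ equal $\omega^{p-1}$ on the $\frac12$-neighborhood of $J$ and $0$ elsewhere. Its supremum and total variation are at most $Ct^{d/2}$. We have $f*G'(u)=f(-\infty)+\int G(u-x)\,df(x)$. By (\ref{step}), including its limit as $x\to-\infty$, the integrals of $f*G'$ under the two measures differ by at most $C/t$. Since $\log\omega$ is Lipschitz uniformly in $t$,
$$
C^{1-p}\omega^{p-1}1_J\le f*G'\le C^{p-1}\omega^{p-1}1_{J^+},
$$
and both assertions follow.

To prove (\ref{step}), let $A$ be a cube tiled by translates $B_j$ of $B$. Put
$$
\HH=\HH_A,\qquad\HH'=\bigoplus_j\HH_{B_j},\qquad g=e^{T\HH/2}1,\qquad g'=e^{T\HH'/2}1,
$$
and $\mathcal M=|A|e^{H_1(T)}$. All norms below are $\ell^2$ or operator norms. We have $0\le g'\le g\le m(\cdot,T/2)$ and $\av{\|g\|^2}\le\mathcal M$. By (\ref{mean}),
$$
\av{\|g-g'\|^2}\le\av{\|g\|^2-\|g'\|^2}\le Ct^2n^{-1}\mathcal M .
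$$
Let $\partial$ be the union of the inner boundaries of the $B_j$, and let $\chi$ be multiplication by $(1-\operatorname{dist}(\cdot,\partial)/\sqrt n)_+$. Then
$$
\HH-\HH'=(\HH-\HH')\chi,\qquad\|\HH-\HH'\|\le C,\qquad\|[\HH',\chi]\|\le Cn^{-1/2}.
$$
These bounds do not depend on the potential. By (\ref{square}), $\av{\|\chi g'\|^2}\le Cn^{-1/2}\mathcal M$. Two applications of Duhamel's formula give, for real $r$,
\begin{align*}
\|(e^{ir\HH}-e^{ir\HH'})g'\|&\le C|r|\sup_{|s|\le|r|}\|\chi e^{is\HH'}g'\|\\
&\le C|r|\big(\|\chi g'\|+|r|n^{-1/2}\|g'\|\big).
\end{align*}
Write $G(y)=G(0)+\int(i\eta)^{-1}(e^{i\eta y}-1)h(\eta)\,d\eta$, where $h$ is a Schwartz function. Put $G_x(\lambda)=G(T\lambda-H_1(T)-x)$. Then, uniformly in $x$,
$$
\|(G_x(\HH)-G_x(\HH'))g'\|\le Ct\|\chi g'\|+Ct^2n^{-1/2}\|g'\| .
$$
Combining these estimates with the Cauchy--Schwarz inequality, we obtain
$$
\av{\big|(g,G_x(\HH)g)-(g',G_x(\HH')g')\big|}\le C(tn^{-1/4}+t^2n^{-1/2})\mathcal M\le Ct^{-d-1}\mathcal M .
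$$
The two quadratic forms have means $\mathcal M\int G(u-x)\rho_A(du)$ and $\mathcal M\int G(u-x)\rho_B(du)$. Letting $A$ grow proves (\ref{step}) with $\rho_B$ in place of $\rho$.

Finally, $\rho_B-\rho$ is a positive measure. By Parseval's identity, Theorem \ref{island} and (\ref{tail}), its mass is at most
$$
\av{e^{Y_1};\GG^c}+\av{e^{Y_2};\GG}\le e^{-c\tau}+e^{-c\tau}\av{e^{Y_1}}\le2|B|e^{-c\tau}.
$$
This proves (\ref{step}).
\end{proof}

The measure $\rho$ is carried by $[c_1\tau,\infty)$, and $\bar\omega_p\ge1$. So Proposition \ref{compare} gives
\begin{equation}\label{large}
\PP[U^{(p)}\ge c\tau]\to1,\qquad p=1,2 .
\end{equation}
Since $U^{(1)}=U_t$ and $\EE e^{-U_t}\le1$, this completes the proof of Proposition \ref{exist}.

\section{The annealed and Gaussian regimes}

We now prove Theorem \ref{main}. The variables $\xi_1$ and $\xi_2$ are tight, so we may argue along subsequences. In particular we may assume that either $L\le n^2$ throughout or $L>n^2$ throughout.

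\subsection{Small boxes}
Let $T=t$. We have $Z\le|B|e^{H_1(t)+Y_1}$. By Lemma \ref{inter} and (\ref{mean}), $Z/\av Z\to0$ in probability. The Paley--Zygmund inequality then gives
\begin{equation}\label{pz}
\av Z^2=o(\av{Z^2}).
\end{equation}

Suppose that $L\le n^2$. Each $m(x,t)$ is at most the variable $Z$ of a translate of $B$ centered at $x$, plus a remainder of mean at most $e^{H_1(t)-t^2/2}$. Lemma \ref{inter} and a union bound over the polynomially many sites show that $\xi_1=S/\av S\to0$ in probability. As above, $\av S^2=o(\Var S)$, and hence $\xi_2\to0$ in probability. On the other hand $V_p/|\Lambda_L|\to\infty$ by (\ref{large}). So Theorem \ref{main} holds in this case.

\subsection{Partition analysis}
Suppose that $L>n^2$. Fix $p\in\{1,2\}$, take $T=pt$, and put
$$
X:=\frac Z{(M\av{Z^p})^{1/p}},\qquad\Gamma_t(dy):=M\av{X^p;\ X^p\in dy}.
$$
Then $\Gamma_t$ is a probability measure. Let $X_1,\dots,X_M$ be the independent copies of $X$ attached to the blocks. By Lemma \ref{blocks} and (\ref{pz}), with errors tending to $0$ in probability,
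\begin{equation}\label{iid}
\xi_1=\sum_jX_j+o(1)\quad(p=1),\qquad\xi_2=\sum_j(X_j-\av X)+o(1)\quad(p=2).
\end{equation}
Passing to a subsequence, we may assume that $\Gamma_t$ and the law of $V_p/|\Lambda_L|$ converge weakly on the compact space $[0,\infty]$. Call the limits $\Gamma$ and $\Pi$.

\begin{lemma}\label{three}
If $K$ is one of the sets $\{0\}$, $(0,\infty)$, $\{\infty\}$, then
$$
C^{1-p}\,\Pi(K)\le\Gamma(K)\le C^{p-1}\,\Pi(K).
$$
In particular $\Gamma(K)=\Pi(K)$ when $p=1$.
\end{lemma}

\begin{proof}
By Theorem \ref{island}, $\av{Z^p;\GG^c}\le|B|^pe^{H_1(T)-c\tau}$. On $\GG$ we have $t(\lambda_1-\lambda_2)\ge c\tau$, and (\ref{spectral}) gives $0\le Z-We^{t\lambda_1}\le|B|e^{t\lambda_2}$. So, uniformly on $\GG$,
$$
Z^p=(1+o(1))\,W^pe^{Y_1+H_1(T)},\qquad W\asymp\omega(Y_1).
$$
For every interval $J$, it follows that the two quantities
$$
\frac{\av{Z^p;\ \GG,\ Y_1\in J}}{|B|e^{H_1(T)}}\qquad\text{and}\qquad\int_J\omega^{p-1}d\rho
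$$
agree up to a factor $C^{p-1}(1+o(1))$. Taking $J=\R$ and using Proposition \ref{compare}, we see that $\av{Z^p}$ and $|B|e^{H_1(T)}\bar\omega_p$ agree up to such a factor. As $M|B|\sim|\Lambda_L|$, we get
$$
X^p\asymp\Theta_p(Y_1)/|\Lambda_L|\qquad\text{on }\GG .
$$
The function $\Theta_p$ is increasing and satisfies $\Theta_p(u+1)\le e\,\Theta_p(u)$. Proposition \ref{compare} therefore gives, for $0\le a<b\le\infty$,
\begin{align*}
\Gamma_t[a,b]&\le C^{p-1}\,\PP\big[V_p/|\Lambda_L|\in[a/C,Cb]\big]+o(1),\\
\PP\big[V_p/|\Lambda_L|\in[a,b]\big]&\le C^{p-1}\,\Gamma_t[a/C,Cb]+o(1).
\end{align*}
Let $t\to\infty$. Then take $a=0$ and $b\downarrow0$ for the first set, $a\downarrow0$ and $b\uparrow\infty$ for the second, and $b=\infty$ and $a\uparrow\infty$ for the third.
\end{proof}

\subsection{The annealed and non-annealed asymptotics}\label{annealed}
Let $p=1$ and $s>0$. The function $(1-e^{-sy})/y$ extends continuously to $[0,\infty]$, with value $s$ at $0$ and $0$ at $\infty$. Since $X\to0$ in probability and $M\av{1-e^{-sX}}\le s$,
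$$
M\log\av{e^{-sX}}=-M\av{1-e^{-sX}}+o(1)\to-\int\frac{1-e^{-sy}}y\,\Gamma(dy).
$$
By (\ref{iid}), $\xi_1$ converges to the law with this logarithmic Laplace transform. The derivative of the last integral with respect to $s$ is $\int_{[0,\infty)}e^{-sy}\Gamma(dy)$. So the limit of $\xi_1$ is the constant $q$ exactly when $\Gamma=q\delta_0+(1-q)\delta_\infty$.

By Lemma \ref{three}, this is equivalent to $\Pi=q\delta_0+(1-q)\delta_\infty$. All subsequential limits $\Pi$ equal this measure if and only if $\PP[V_1\le y|\Lambda_L|]\to q$ for every $y\in(0,\infty)$. This proves part (i).

\subsection{The Gaussian and non-Gaussian asymptotics}\label{gaussian}
Let $p=2$ and $s\in\R$. By (\ref{pz}),
$$
M\big|\av{e^{isX}}-1\big|^2\le s^2M\av X^2\to0 .
$$
Hence
\begin{align*}
M\log\av{e^{isX}}-isM\av X&=M\av{e^{isX}-1-isX}+o(1)\\
&\to\int\frac{e^{is\sqrt y}-1-is\sqrt y}y\,\Gamma(dy).
\end{align*}
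The integrand is continuous on $[0,\infty]$, with value $-s^2/2$ at $0$ and $0$ at $\infty$. By (\ref{iid}), $\xi_2$ converges to the centered law with this characteristic exponent. The second derivative of the exponent is $-\int_{[0,\infty)}e^{is\sqrt y}\,\Gamma(dy)$. So the limit is Gaussian, possibly degenerate, exactly when $\Gamma((0,\infty))=0$. Its variance is then $\Gamma(\{0\})$.

By Lemma \ref{three}, $\Gamma$ and $\Pi$ charge the same sets among $\{0\}$, $(0,\infty)$ and $\{\infty\}$. The limit of $\xi_2$ is therefore $\mathcal N(0,1)$ if and only if $\Pi=\delta_0$. It is $0$ if and only if $\Pi=\delta_\infty$, and it is Gaussian if and only if $\Pi((0,\infty))=0$. This proves part (ii).

\subsection{The case without diffusion}\label{zero}
Let $\kappa=0$. Then $\omega=1$, and $U_T$ is distributed as $Tv(0)-H(T)$ under $\mu$ biased by $e^{Tv(0)}$. Take $Z=e^{tv(0)}$ and $M=|\Lambda_L|$, so that $\Gamma_t$ is exactly the law of $V_p/|\Lambda_L|$. Let $a$ be the essential supremum of $v(0)$.

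If $v(0)<a$ almost surely, then $Z/\av Z\to0$ almost surely, because $H(t)/t\to a$. Thus (\ref{pz}) and (\ref{iid}) hold. Subsections \ref{annealed} and \ref{gaussian} did not use that $M\to\infty$, so they apply unchanged.

Otherwise $\alpha:=\mu[v(0)=a]\in(0,1)$. Then $e^{-ta}Z$ converges boundedly to a Bernoulli variable, and $V_p\to1/\alpha$ in probability. If $L\to\infty$, Chebyshev's inequality and Lyapunov's theorem give $\xi_1\to1$ and $\xi_2\to\mathcal N(0,1)$. If $|\Lambda_L|$ is constant, both limits are non-degenerate affine images of a binomial variable. In each case the statements of Theorem \ref{main} hold. \qed

\end{document}
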